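\documentclass[11pt]{article}
\usepackage{palatino,fullpage,amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theorem*}{Informal Theorem}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathsf{val}}
\newcommand{\reps}{\mathsf{Reps}}
\newcommand{\slack}{\mathsf{slack}}
\newcommand{\slow}{\mathrm{slow}}
\newcommand{\fast}{\mathrm{fast}}
\newcommand{\tv}[1]{\langle #1\rangle}

\begin{document}
\title{Generalized Colorful Center Problems:\\ A Tight Dichotomy in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
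In the colorful $\cF$-supplier problem, the open facilities must form a set in a down-closed family $\cF$, and a prescribed number of customers from each of $\gamma$ color classes must be served within the smallest possible radius. For one color, Chakrabarty and Negahbani obtained a $3$-approximation whenever a linear function can be optimized over $\cF$ under a partition constraint, and showed that no approximation exists otherwise.

We extend this dichotomy to {\em every constant number of colors}, keeping the optimal factor $3$, by a randomized polynomial time reduction. The previous general reduction loses a factor $O(2^\gamma)$. As an application, colorful supplier under a linear matroid constraint has a randomized polynomial time $3$-approximation.
\end{abstract}

\section{Introduction}
The $k$-supplier problem asks for $k$ facilities that minimize the largest distance from a customer to an open facility. It has a $3$-approximation, and a better factor is NP-hard to obtain~\cite{HS86}. In the {\em robust} version~\cite{CKMN01}, only $m$ customers need service. Chakrabarty and Negahbani~\cite{CN19} settled this version when the bound of $k$ is replaced by an arbitrary down-closed family $\cF$. They introduced a problem without distances, $\cF$-maximization under partition constraints ($\cF$-PCM). If it is tractable then factor $3$ is achievable, and if it is not then no factor is.

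A single coverage requirement allows a whole group of customers to be discarded. The {\em colorful} model of Bandyapadhyay et al.~\cite{BIPV19} therefore has one requirement for each of $\gamma$ colors. One takes $\gamma$ constant, since otherwise no approximation is possible unless P${}={}$NP~\cite{AAKZ22}. For a cardinality constraint, constant factors were found by Anegg et al.~\cite{AAKZ22} and by Jia, Sheth and Svensson~\cite{JSS22}; the latter achieve factor $3$.

The work closest to ours is by Anegg, Vargas Koch and Zenklusen~\cite{AVZ22}. They reduce the colorful problem for general $\cF$ to a covering problem with a promise, losing a factor $O(2^\gamma)$. This gives a randomized $O(2^\gamma)$-approximation for linear matroids. They also give a $7$-approximation for a knapsack constraint, and ask in which settings the factor must depend on $\gamma$.

\paragraph*{Our Contributions}
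We show that additional colors cost nothing in the approximation factor. Let {\em colorful $\cF$-PCM} be the $\cF$-PCM problem with $\gamma$ value functions in place of one. Theorems~\ref{thm:main} and~\ref{thm:hard} make the following precise.

\begin{theorem*}
{\em Fix $\gamma$. If colorful $\cF$-PCM is solvable in randomized polynomial time, then colorful $\cF$-supplier has a randomized polynomial time $3$-approximation. If not, it has no such approximation with any finite factor.}
\end{theorem*}

The reduction accesses $\cF$ only through the solver. Its calls are non-adaptive, and their partitions and values depend neither on $\cF$ nor on the requirements. Table~\ref{tbl} lists the consequences.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
{\bf Constraint ($\gamma$ colors)} & {\bf Earlier factor} & {\bf This paper}\\ \hline
General $\cF$, given a solver & $O(2^\gamma)$~\cite{AVZ22} & {\bf 3} (Theorem~\ref{thm:main})\\ \hline
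Knapsack & $7$~\cite{AVZ22} & {\bf 3} (Theorem~\ref{thm:knap})\\ \hline
Linear matroid & $O(2^\gamma)$~\cite{AVZ22} & {\bf 3} (Theorem~\ref{thm:mat})\\ \hline
\end{tabular}
\caption{Polynomial time approximation factors. Our algorithms are randomized.}\label{tbl}
\end{table}

\noindent{\bf Remark: What Remains Open.}
The reduction of~\cite{CN19} is deterministic, and we do not know how to derandomize ours. Also, the exponent of our running time is a very large function of $\gamma$.

\paragraph*{Our Technique}
As in~\cite{HS86,CN19}, we choose representative customers with disjoint sets of nearby facilities, and assign every customer to nearby representatives. Let $T$ be the unknown set of customers served by the optimum. We need the representatives in $T$ to receive as much weight of each color as $T$ has. The round-or-cut method of~\cite{CN19} ensures this on average over a distribution of solutions. An average suffices for one color but not for two. We instead sample a clustering that works for any fixed $T$ with inverse polynomial probability.

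The starting point is the random greedy independent set, also known as pivoting~\cite{ACN08}. If customers are picked at rates proportional to a combination of the color weights, then that combination of the surpluses is a martingale. The individual surpluses drift according to a skew-symmetric $\gamma\times\gamma$ matrix, and knowing this matrix lets us choose safe rates. But the matrix depends on $T$ and keeps changing, and we can afford to guess only $O(\log n)$ bits about it in total.

Up to noise, each change of the matrix is a signed sum over triples of nearby customers. The algorithm samples the coefficients of such sums by simulating its own future. If the part of a sum on low-degree customers is large, we convert it into surplus, which pays for the guesses. The part on high-degree customers decays quickly, because those customers are soon removed. When nothing large is left, we can double the speed of the process. The surplus and the speed are polynomially bounded, so logarithmically many guessed bits suffice.

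\section{Preliminaries}
Throughout, $\gamma$ is fixed and inequalities between vectors are coordinatewise.

\begin{definition}[Colorful $\cF$-Supplier Problem]
An instance has a metric $d$ on facilities $F$ and customers $C$, a down-closed family $\cF\subseteq 2^F$, weights $w_1,\dots,w_\gamma:C\to\mathbb Z_{\ge0}$ in unary, and integers $m_1,\dots,m_\gamma$. We seek $S\in\cF$ and the least radius $\varrho$ such that $w_i(\{u\in C:d(u,S)\le\varrho\})\ge m_i$ for every $i$. Points may be co-located.
\end{definition}

\begin{definition}[Colorful $\cF$-PCM Problem]
An instance has a collection $\cP$ of disjoint subsets of $F$, a vector $\val(A)\in\mathbb Z_{\ge0}^\gamma$ in unary for each $A\in\cP$, and a target $t\in\mathbb Z^\gamma$. We seek $S\in\cF$, if there is one, with $|S\cap A|\le1$ for all $A\in\cP$ and $\sum_{A:A\cap S\ne\emptyset}\val(A)\ge t$.
\end{definition}

For $\gamma=1$ these are the robust $\cF$-supplier problem and the threshold form of $\cF$-PCM.

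\begin{theorem}\label{thm:main}
For every fixed $\gamma$, there is a randomized polynomial time algorithm which, given a solver for colorful $\cF$-PCM as an oracle, finds a $3$-approximate solution of colorful $\cF$-supplier with probability at least $1/2$.
\end{theorem}

\begin{theorem}\label{thm:hard}
An algorithm for colorful $\cF$-supplier with any finite approximation factor solves colorful $\cF$-PCM with one call and polynomial overhead.
\end{theorem}
\begin{proof}
We adapt the reduction of~\cite{CN19}. For each $A\in\cP$, put the facilities of $A$ and one customer of weight $\val(A)$ at a common location. Put the remaining facilities at one more location. Distinct locations are at distance $1$, and the requirements are $t$. Every PCM solution has radius $0$. If one exists, the approximation algorithm must also return a solution of radius $0$. Keeping one of its facilities in each part it meets gives a PCM solution, since $\cF$ is down-closed.
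\end{proof}

We use two standard facts about a Poisson process $\Pi$ with finite intensity measure $\eta$~\cite[Chapters 4 and 18]{LP17}. The {\em Mecke equation} says that for $\phi\ge0$,
\[
\E\sum_{p_1,\dots,p_k\in\Pi\text{ distinct}}\phi(p_1,\dots,p_k,\Pi)=\int\E\,\phi(p_1,\dots,p_k,\Pi+p_1+\dots+p_k)\,d\eta^k.
\]
The {\em Poincar\'e inequality} says that $\mathrm{Var}\,\phi(\Pi)\le\int\E(\phi(\Pi+p)-\phi(\Pi))^2\,d\eta(p)$ for bounded $\phi$. We also use the Paley--Zygmund inequality $\Pr[Y\ge\E Y/2]\ge(\E Y)^2/(4\E Y^2)$ for $Y\ge0$.

\section{Algorithm and Analysis: Proof of Theorem~\ref{thm:main}}
Section~\ref{sec:red} reduces the theorem to a statement about graphs, and Section~\ref{sec:alg} gives the algorithm for that statement. Section~\ref{sec:est} has the basic estimates. Section~\ref{sec:gain} shows how surplus is gained, and Section~\ref{sec:prog} completes the proof.

\subsection{Reduction to Colorful $\cF$-PCM}\label{sec:red}
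In a graph on $C$, write $u\sim v$ if $u$ and $v$ are adjacent or equal. A {\em clustering} is an independent set $\reps$ together with a fractional division, for each $u$ and $i$, of the weight $w_i(u)$ among the representatives $v\sim u$. Let $\val_i(v)$ be the total weight of color $i$ that $v$ receives. Put $W=2+\sum_iw_i(C)$.

\begin{theorem}\label{thm:graph}
For every $\gamma$ there are a constant $c$ and a randomized polynomial time algorithm which, given a graph on $C$ with unary weights $w_1,\dots,w_\gamma$, outputs a clustering such that for every $T\subseteq C$,
\[
\Pr\big[\val_i(\reps\cap T)\ge w_i(T)-\tfrac12\ \text{ for all } i\big]\ge W^{-c}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Try every facility--customer distance $\varrho$, and return the best solution found. Consider the optimal $\varrho$, with optimal solution $S^*$. Let $F_v$ be the set of facilities within distance $\varrho$ of $v$. Discard customers with $F_v=\emptyset$, and join $u$ and $v$ if $F_u\cap F_v\neq\emptyset$.

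Sample a clustering, and let $n=|C|$. Call the solver on the disjoint parts $F_v$, $v\in\reps$, with values $\lfloor4n\,\val_i(v)\rfloor$ and targets $4nm_i-3n$. A facility in $F_v$ is within $3\varrho$ of every $u\sim v$. So any PCM solution serves weight at least $m_i-3/4$ of color $i$ within $3\varrho$, and hence at least $m_i$ by integrality.

Let $T=\{v:F_v\cap S^*\ne\emptyset\}$. If the event of Theorem~\ref{thm:graph} holds, then taking one facility of $S^*$ from each part it meets gives a PCM solution. It suffices to repeat $O(W^c)$ times.
\end{proof}

\subsection{The Clustering Algorithm}\label{sec:alg}
We now prove Theorem~\ref{thm:graph}. Delete the vertices whose weights are all zero. Set $c_1=130\gamma^2$ and $K=10^4c_1$. Let $\delta$ be a power of two that is sufficiently small in terms of $\gamma$, and put
\[
\nu=\delta^{1.5},\qquad R=\delta^{-0.001},\qquad p_0=e^{-R/8}.
\]
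Finally, let $c_0$ be a sufficiently large integer in terms of $\gamma$ and $\delta$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $\gamma$, and not on $\delta$ or $c_0$. Note that $p_0$ is smaller than any fixed power of $\delta$.

To {\em guess} an integer is to draw $a$ with $|a|\le W^{c_0}$, with probability proportional to $1/(1+a^2)$. Powers of two are guessed by their exponents, and multiples of a given unit by their multipliers. For $Z\ge1/\delta$ with $Z^6\le W^{c_0}$,
\begin{equation}\label{eq:guess}
\text{any list of at most $10\gamma^2$ integers in $[-Z^6,Z^6]$ is guessed with probability at least $Z^{-c_1}$.}
\end{equation}

\paragraph{States.}
A state is $X=(U,\sigma,\theta,\tilde A,r)$, together with the assignments made so far. Here $U$ is the set of unassigned vertices, $\sigma\in\mathbb R_{>0}^\gamma$ is a vector of scales, $\theta>0$ is a speed, $\tilde A$ is a skew-symmetric $\gamma\times\gamma$ matrix, and $r$ is an integer level. We write $X^-$ for the same state with level $r-1$. For $v\in U$ and $\lambda\in\mathbb R^\gamma$, let
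\[
N(v)=\{u\in U:u\sim v\},\quad\omega_i=w_i/\sigma_i,\quad\omega=\textstyle\sum_i\omega_i,\quad\omega^\lambda=\sum_i\lambda_i\omega_i,\quad\deg v=\theta\,\omega(N(v)).
\]
A vertex is {\em slow} if $\deg v\le R$, and {\em fast} otherwise. Primes refer to the next state.

For the analysis, fix $T$ and let $x$ be its indicator vector. A pair $u\sim v$ is {\em cut} if $x_u\neq x_v$. Define $\slack_i$ to be $1/2$, plus the color $i$ weight assigned to representatives in $T$, minus $w_i(T\setminus U)$. Our goal is to end with $\slack\ge0$. Put
\[
e_i(v)=\sum_{u\in N(v)}\omega_i(u)(x_v-x_u),\qquad e=\sum_ie_i,\qquad A_{ij}=\sum_{v\in U}\sum_{u\in N(v)}w_j(v)w_i(u)(x_v-x_u).
\]
Assigning $N(v)$ to $v$ changes $\slack_i/\sigma_i$ by $e_i(v)$. All terms of $e(v)$ have the same sign, so deleting vertices cannot increase $|e(v)|$. The matrix $A$ is skew-symmetric. The algorithm knows none of these quantities; $\sigma$ and $\tilde A$ are its guesses for $\slack$ and $A$.

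\paragraph{Rates.}
Let $B_{ij}=\theta\tilde A_{ij}/(\sigma_i\sigma_j)$. The following equations are those of the central path of a monotone complementarity problem~\cite{KMNY91}.

\begin{claim}\label{clm:mu}
There is $\mu>0$ with $\sum_i\mu_i=\gamma$ and $1+(B\mu)_i=1/\mu_i$ for all $i$.
\end{claim}
\begin{proof}
On the simplex $\{\mu\ge0:\sum_i\mu_i=\gamma\}$, map $\mu$ to the point $\xi$ of the simplex that minimizes $\xi\cdot B\mu-\sum_i\ln\xi_i$. This map is continuous, so it has a fixed point $\mu>0$. There $(B\mu)_i-1/\mu_i$ is independent of $i$. Multiplying by $\mu_i$, summing, and using $\mu\cdot B\mu=0$ shows that it equals $-1$.
\end{proof}

The algorithm takes the positive point $\mu$ of this simplex, with coordinates in $W^{-c_0}\mathbb Z$, that minimizes $\max_i|1+(B\mu)_i-1/\mu_i|$. The state is {\em balanced} if $|\mu_i-1|\le\delta^{0.1}$ for all $i$.

\paragraph{Tests.}
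A {\em triple} is $(a,b,c)\in U^3$ with $a\sim b$ and $c\in N(a)\cup N(b)$. It is slow if all its vertices are slow, and fast otherwise. A {\em test} is a function $g$ from triples to $[-1,1]$. Its value is
\[
\tv g=\theta^2\sum_{(a,b,c)}\omega(a)\omega(b)\omega(c)\,g(a,b,c)\,(x_a-x_b).
\]
We write $g^\slow$ and $g^\fast$ for the restrictions of $g$ to slow and to fast triples.

The next lemma expresses a slow test through two operations that the algorithm can perform: changing the rates, and moving weight between two representatives. For a power of two $Z\ge1/\delta$, put
\[
\kappa=Z^{-0.01},\qquad L_Z=[\kappa,\gamma]^\gamma\cap Z^{-1}\mathbb Z^\gamma,\qquad U_Z=\{v\in U:\deg v\le Z^{0.05}\}.
\]
A {\em wedge} is $(p,u,p')\in U_Z^3$ with $p\sim u\sim p'$ and $p\not\sim p'$.

\begin{lemma}\label{lem:dec}
Given a test $g$ supported on slow triples and $\lambda\in L_Z$, one can compute, without knowing $T$, a function $\tau_\lambda$ on $U$ with $|\tau_\lambda|\le2R\theta\omega/\kappa$, a function $q_\lambda$ from wedges to $[0,1]$, and tests $g^0,\dots,g^\gamma$, such that
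\begin{align*}
y_i(\lambda)&:=\sum_v\tau_\lambda(v)e_i(v)=\frac2\kappa\tv{g^i}\qquad(1\le i\le\gamma),\\
\tv g&=\lambda\cdot y(\lambda)+\frac{4\gamma}\kappa Q(\lambda)-\frac{2\gamma R}{\kappa Z^{0.05}}\tv{g^0},
\end{align*}
where $Q(\lambda)=\theta^2\sum_{\text{wedges}}\omega(p)\omega(u)\omega(p')\,q_\lambda(p,u,p')\,(x_{p'}-x_p)$.
\end{lemma}
\begin{proof}
Let $N_a=N(a)\cap U_Z$ and $\hat e(a)=\sum_{c\in N_a}\omega^\lambda(c)(x_a-x_c)$. For $a\sim b$ in $U_Z$, comparing the terms for each $c$ gives
\begin{equation}\label{eq:id}
\omega^\lambda(N_a\cup N_b)(x_a-x_b)=\hat e(a)-\hat e(b)+\sum_{c\in N_b\setminus N_a}\omega^\lambda(c)(x_a-x_c)+\sum_{c\in N_a\setminus N_b}\omega^\lambda(c)(x_c-x_b).
\end{equation}
For slow $a\sim b$, put $\zeta(a,b)=\sum_c\omega(c)g(a,b,c)/\omega^\lambda(N_a\cup N_b)$, and put $\zeta=0$ elsewhere. Slow vertices lie in $U_Z$, so $|\zeta|\le1/\kappa$. Multiply~\eqref{eq:id} by $\theta^2\omega(a)\omega(b)\zeta(a,b)$ and sum. The left side becomes $\tv g$.

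The last two sums in~\eqref{eq:id} run over wedges $(c,b,a)$ and $(b,a,c)$. They give an expression of the form of $Q$, with coefficients $|\hat q|\le2\gamma/\kappa$. It equals $4\gamma Q(\lambda)/\kappa$ if we set
\[
q_\lambda(p,u,p')=\tfrac\kappa{4\gamma}\big(\hat q(p,u,p')-\hat q(p',u,p)\big)^+.
\]
The other terms give $\sum_a\tau_\lambda(a)\hat e(a)$, where
\[
\tau_\lambda(a)=\theta^2\omega(a)\sum_{b\in N(a)}\omega(b)\big(\zeta(a,b)-\zeta(b,a)\big).
\]
This vanishes at fast $a$, so it obeys the stated bound. The formula for $y_i$ holds with $g^i(a,c,b)=\frac\kappa2(\zeta(a,b)-\zeta(b,a))\,\omega_i(c)/\omega(c)$. Finally,
\[
\lambda\cdot y(\lambda)-\sum_a\tau_\lambda(a)\hat e(a)=\sum_a\sum_{c\in N(a)\setminus U_Z}\tau_\lambda(a)\,\omega^\lambda(c)(x_a-x_c).
\]
For such $a,c$ and every $c'\in N(c)$, set
\[
g^0(a,c,c')=\frac{\kappa\,\tau_\lambda(a)}{2R\theta\omega(a)}\cdot\frac{\omega^\lambda(c)}{\gamma\,\omega(c)}\cdot\frac{Z^{0.05}}{\deg c},
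\]
and set $g^0=0$ elsewhere. Each factor lies in $[-1,1]$, and the claimed identity follows.
\end{proof}

\paragraph{A step.}
We define a random step from a state $X$ with $r\ge1$, and a distribution $\cG(X)$ on tests, by mutual recursion on the level. A step does the following.
\begin{enumerate}
\item {\em Choose.} Compute $\mu$, set $\rho=\theta\omega^\mu$, and draw $g\sim\cG(X^-)$. Independently of $g$, guess a duration $f\le1$ that is a power of two, and a type: {\em plain}, {\em tilt} or {\em transfer}. For the last two types, also guess $Z$ and a sign, and apply Lemma~\ref{lem:dec} to $\pm g^\slow$.
\begin{itemize}
\item For a tilt, guess $\lambda^0,\dots,\lambda^\gamma\in L_Z$ and $t_0,\dots,t_\gamma\in Z^{-4}\mathbb Z$, and add $\tau=\sum_lt_l\tau_{\lambda^l}$ to $\rho$. We require $\sum_l|t_l|\le\kappa/(4R)$.
\item For a transfer, guess $\lambda\in L_Z$ and a color $i$. We require $f\le Z^{-0.05}/6$.
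\end{itemize}
Both types also require $X$ to be balanced. If a guess is invalid or a requirement fails, use the plain type with $f=1$. Thus $0\le\rho\le2\gamma\theta\omega$. Outside tilts we put $\tau=0$.

\item {\em Run.} Sample a Poisson process $\Pi$ on $U\times[0,f]$, with rate $\rho(v)$ at $v$, and scan its points in time order. Let $U_t$ be the unassigned set at time $t$. At a point whose vertex $v$ is unassigned, {\em pick} $v$: add it to $\reps$ and assign to it all unassigned vertices of $N(v)$.

\item {\em Transfer} (for that type only). For a wedge $(p,u,p')$, let $D=N(p)\cup N(u)\cup N(p')$. Suppose $\Pi$ has exactly two points in $D$, one at $p$ followed by one at $p'$. Then both were picked, and $u$ went to $p$. Move to $p'$ the following fraction of $w_i(u)$:
\[
q_\lambda(p,u,p')\,e^{f\rho(D)}\,\frac{\theta^2\omega(p)\omega(p')}{12\,\rho(p)\rho(p')}.
\]
It is at most $1$, since $f\rho(D)\le1$ and $\rho\ge\theta\omega/2$. At most one wedge applies to each $u$.

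\item {\em Update.} Guess integers $a_0$, $a_i$, and $a_{ij}=-a_{ji}$. Set
\[
U'=U_f,\quad\theta'=2^{a_0}\theta,\quad\sigma_i'=(1+\delta^3)^{a_i}\sigma_i,\quad\tilde A'_{ij}=\tilde A_{ij}+a_{ij}\delta^3\sigma'_i\sigma'_j/\theta'.
\]
Choose $r'\in\{r-1,r-2\}$ by a fair coin.
\end{enumerate}

A step has $O(1)$ associated tests, called its {\em audits}. These are the tests $g^0,\dots,g^\gamma$ of Lemma~\ref{lem:dec} in a transfer (zero for the other types), and the tests
\begin{align*}
g_i(a,b,c)&=\frac{\rho(a)\omega_i(b)\rho(c)}{4\gamma^2\theta^2\omega(a)\omega(b)\omega(c)}\int_0^f\frac{f-t}{f^2}\,\one[a,b,c\in U_t]\,dt,\\
g_{ij}(a,b,c)&=\frac{\omega_j(a)\omega_i(b)\rho(c)}{2\gamma\theta\,\omega(a)\omega(b)\omega(c)}\int_0^f\one[a,b,c\in U_t]\,dt.
\end{align*}

A step also {\em marks} some triples. The exposure $\chi_t$ of $(a,b,c)$ is the integral of $\rho\big(U_s\cap(N(a)\cup N(b)\cup N(c))\big)$ over the times $s\le t$ at which $a,b,c\in U_s$. Mark the triple if $\chi_f\ge R/8$. If $\chi_f<R/8$ and the triple lies in $U_f$, mark it with probability $e^{\chi_f-R/8}$. The process $\one[a,b,c\in U_t]e^{\chi_t}$ is a martingale. Stopping it when $\chi_t=R/8$ shows that each triple is marked with probability exactly $p_0$.

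A test $g'$ of $X'$ has a {\em lift} to $X$. To obtain it, multiply $g'(a,b,c)$ by
\[
\beta\,\frac{\omega'(a)\omega'(b)\omega'(c)}{\omega(a)\omega(b)\omega(c)},\qquad\text{where }\beta=\min\{1,\min_i\sigma'_i/\sigma_i\}^3,
\]
and extend by zero. The lift is a test, and its value is $\beta(\theta/\theta')^2$ times the value of $g'$ in $X'$.

\paragraph{The distribution $\cG(X)$.}
If $r\le0$, return the zero test. Otherwise do one of the following, each with probability $1/3$.
\begin{itemize}
\item[(a)] Simulate a step from $X$, and return a uniformly random audit.
\item[(b)] Simulate a step to $X'$, draw $g'\sim\cG(X')$, and return its lift.
\item[(c)] Make $J=\lfloor1/p_0\rfloor$ independent copies of the experiment in (b). In each copy, restrict the lift of $(g')^\fast$ to the triples marked in that copy and in no other. Return the sum of these $J$ tests with independent uniform signs. Their supports are disjoint, so the sum is a test.
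\end{itemize}

\paragraph{The algorithm.}
Start with $U=C$, $\sigma_i=1/2$, $\theta=\delta^4(2W)^{-3}$, $\tilde A=0$ and level $r_0=2\lceil\delta^{-2}\ln W\rceil+1$. Take steps while $r\ge1$. Then pick arbitrary unassigned vertices until none remain. The result is a clustering.

A call to $\cG$ makes at most $2J$ calls at lower levels. Since $J$ is constant, the total number of calls is polynomial in $W$. Only the first two Poisson points at each vertex matter, so the remaining work is also polynomial. We use real arithmetic for readability. The parameters in states and guesses are rationals of polynomial length, on which all threshold comparisons defining $\mu$, balance and slowness are exact. The remaining arithmetic is Lipschitz with constant $2^{\mathrm{poly}(W)}$. Polynomial precision therefore perturbs probabilities and slacks by exponentially small amounts, whereas we prove inverse polynomial lower bounds on both.

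\subsection{Basic Estimates}\label{sec:est}
We measure a state in two ways. The first is
\[
\Phi(X)=\big(\E_{g\sim\cG(X)}|\tv g|^K\big)^{1/K}.
\]
Define $\Phi^\slow$ and $\Phi^\fast$ likewise from $g^\slow$ and $g^\fast$, so that $\Phi\le\Phi^\slow+\Phi^\fast$.

The second measures noise. Let $H$ be the Huber function: $H(t)=t^2$ for $|t|\le\nu$, and $H(t)=2\nu|t|-\nu^2$ otherwise. Let $H_+(t)=t^2$ for $t\ge0$ and $H_+(t)=H(t)$ for $t<0$. Both are convex, and $H\le H_+$. Scaling the argument by $a\ge0$ multiplies either one by at most $\max(a,a^2)$. Put
\[
\Psi(X)=\sum_{k=0}^4\ \sum_{v_0\sim\dots\sim v_k\text{ in }U}H_+(e(v_0))\prod_{j=0}^k\theta\omega(v_j),\qquad
\Psi^\slow(X)=\sum_{v\text{ slow}}\theta\omega(v)H_+(e^\slow(v)).
\]
Here $e=e^\slow+e^\fast$ is the split of $e(v)$ according to whether the neighbor $u$ is slow or fast.

Call the outcome of a step {\em moderate} if $\sigma'\ge\sigma/(3\gamma)$ and $\theta'\le2\theta$. Call it {\em full} if $X$ is balanced, the type is plain, $f=1$, $\sigma'\ge\sigma/2$ and $\theta'=2\theta$.

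\begin{lemma}\label{lem:fore}
For a step from any state $X$ with $r\ge1$:
\begin{itemize}
\item[(i)] Each audit $\hat g$ has $\E|\tv{\hat g}|^K=O(\Phi(X)^K)$.
\item[(ii)] $\E\big[\one_{\rm moderate}\,((\theta/\theta')^2\Phi(X'))^K\big]=O(\Phi(X)^K)$. Moderate outcomes have $\Psi(X')=O(\theta'/\theta)\Psi(X)$.
\item[(iii)] $\E\big[\one_{\rm full}\,\Phi^\fast(X')^K\big]=O(p_0\Phi(X)^K)$.
\item[(iv)] $\E\big[\one_{\rm full}\,(\Psi(X')-10R^4\Psi^\slow(X'))^+\big]=O(p_0\Psi(X))$.
\end{itemize}
\end{lemma}
\begin{proof}
Options (a) and (b) give (i) and the first part of (ii). The second part holds term by term, since $U'\subseteq U$ and $\omega'\le3\gamma\omega$.

In a full outcome, $\theta'\omega'\le4\theta\omega\le8\rho$. So a vertex $v$ that is fast in $X'$ survived the run while $\rho(N(v)\cap U_t)>R/8$ throughout. For a given $v$ this has probability at most $p_0$. It also follows that every fast triple of $X'$ is marked.

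For (iii), let $Y_1,\dots,Y_J$ be the values of the summands in (c). Averaging over the signs gives
\[
3\Phi(X)^K\ge\E\Big(\sum_jY_j^2\Big)^{K/2}\ge J\,\E|Y_1|^K.
\]
Condition on the first copy, and suppose its outcome is full. Each triple is unmarked in all other copies with the same probability $(1-p_0)^{J-1}\ge1/3$. So the conditional mean of $Y_1$ is this number times the value of the lift of $(g')^\fast$. Jensen's inequality now gives (iii).

For (iv), the walks in $\Psi(X')$ that contain a fast vertex contribute $O(p_0\Psi(X))$ in expectation. On the other walks use $H_+(e)\le2H_+(e^\slow)+2H_+(e^\fast)$. The first term contributes at most $10R^4\Psi^\slow(X')$. In the second, each summand of $e(v_0)$ is present with probability at most $p_0$. Since these summands have one sign and $H_+(at)\le aH_+(t)$ for $a\in[0,1]$, the expected contribution is again $O(p_0\Psi(X))$.
\end{proof}

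\begin{definition}
A state is {\em sound} if $\slack\ge\sigma$, $\ \theta|\tilde A_{ij}-A_{ij}|\le\delta^3\sigma_i\sigma_j$ for all $i,j$, $\ \Phi\le\delta$, and $\Psi\le\nu^2$. A sound state $X$ is
\begin{itemize}
\item {\em calm} if $\Phi(X)\le\delta^{1.001}$ and $\Psi(X)\le\delta^{0.001}\nu^2$;
\item {\em rich} if $\Phi^\slow(X^-)\ge\delta^{1.002}$ or $\Psi^\slow(X)\ge\delta^{0.01}\nu^2$.
\end{itemize}
\end{definition}

From now on, $X$ is a sound state with $r\ge1$, reached from the initial state by at most $r_0$ moderate outcomes. Then $\theta$, $\omega(U)$, the entries of $B$ and all test values are bounded by a polynomial in $W$ that does not depend on $c_0$. So are the parameters $Z$ chosen below, and thus~\eqref{eq:guess} applies to them when $c_0$ is large. The solution in Claim~\ref{clm:mu} has inverse polynomial coordinates. Hence, for large $c_0$, the computed $\mu$ satisfies its equations to within $\delta^3$.

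Condition on all choices in part 1 of the step. Let $\Delta_i$ be the change of $\slack_i/\sigma_i$ during the run, before any transfer. Define $b$, $y$, $z$ and $\alpha$ by
\[
b_i=1-f+\frac f{\mu_i},\quad y_i=\sum_v\tau(v)e_i(v),\quad1+\Delta_i=b_i+fy_i+z_i,\quad\alpha_{ij}=\frac{\theta(A'_{ij}-A_{ij})}{\sigma_i\sigma_j}.
\]

\begin{lemma}\label{lem:run}
We have $\E\big|z_i+4\gamma^2f^2\tv{g_i}\big|=O(\nu)$ and $\E\big|\alpha_{ij}+2\gamma\tv{g_{ij}}\big|=O(\nu)$. If $\tau=0$, then $h:=\mu\cdot z=\mu\cdot\Delta$ is the final value of a martingale $h_t$ starting at $0$, with $\E|h|=O(\nu)$ and $\E(h^+)^2=O(\nu^2)$.
\end{lemma}
\begin{proof}
Consider a sum over picks, minus its compensator, in which a pick at $v$ contributes $O(\phi(v))$ in absolute value. Suppose $\phi\ge0$ and $\sum_v\theta\omega(v)H(\phi(v))\le\nu^2$. Then this martingale has $L^1$ norm $O(\nu)$ at all times. Indeed, the vertices with $\phi(v)\le\nu$ contribute variance $O(\nu^2)$, and the others have $\sum_v\theta\omega(v)\phi(v)\le\nu$.

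This applies to $\phi=|e|$. It also applies to $\phi(c)=\sum_{v\in N(c)}\theta\omega(v)|e(v)|$, because Jensen's inequality gives
\[
\sum_c\theta\omega(c)H(\phi(c))\le\sum_c\theta\omega(c)(1+\deg c)\sum_{v\in N(c)}\theta\omega(v)H(e(v))\le\Psi.
\]

Let $0\le\psi(a,b)\le2\gamma\theta\omega(a)\omega(b)$, and let $D(t)=\sum\psi(a,b)(x_a-x_b)$, summed over ordered pairs $a\sim b$ in $U_t$. A pick at $c$ deletes the pairs with $c\in N(a)\cup N(b)$. It changes $D$ by $O(\phi(c))$, for the second $\phi$ above. Hence
\[
D(t)=D(0)-\int_0^t\sum_{\text{triples in }U_s}\psi(a,b)\rho(c)(x_a-x_b)\,ds+M(t),\qquad\E|M(t)|=O(\nu).
\]
The choice $\psi(a,b)=\theta\omega_j(a)\omega_i(b)$ proves the claim about $\alpha_{ij}$. For $\psi(a,b)=\rho(a)\omega_i(b)$, the compensator of $\Delta_i$ is $\int_0^fD(t)\,dt$. Soundness and the choice of $\mu$ give $D(0)=1/\mu_i-1+y_i+O(\delta^3)$. Integrating proves the claim about $z_i$.

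Let $\tau=0$. Then $\mu\cdot z=\mu\cdot\Delta$, because $\sum_i\mu_i=\gamma$. Its drift is $\theta\sum_{a\sim b}\omega^\mu(a)\omega^\mu(b)(x_a-x_b)=0$, so $\E|h_t|=O(\nu)$. For a jump $j$, the quantity $((h_t+j)^+)^2-(h_t^+)^2-2jh_t^+$ is at most $j^2$, and it is at most $2|j|h_t^+$ when $j<0$. Use the first bound at vertices with $e(v)\ge-\nu$ and the second at the others. This shows that $\E(h_t^+)^2$ grows at rate $O(\Psi)+O(\Psi/\nu)\,\E h_t^+=O(\nu^2)$.
\end{proof}

Let $Z\ge1/\delta$. The plain type with a given duration $f\ge1/Z$ is guessed with probability $\Omega(1/\log^2Z)$, and every run with $\tau=0$ is distributed as a plain run. By Lemma~\ref{lem:fore}(i) and Markov's inequality, such a run satisfies
\begin{equation}\label{eq:audit}
\Pr\big[\text{some $|\tv{g_i}|$ or $|\tv{g_{ij}}|$ exceeds }\delta Z^{0.001}\big]\le\delta.
\end{equation}
For a plain run with $f=1$, let $\cE_0$ be the event that $\|z\|_\infty\le\delta^{0.95}$ and all $|\alpha_{ij}|\le1$. Lemma~\ref{lem:run} and~\eqref{eq:audit} with $Z=1/\delta$ show that $\cE_0$ fails with probability $O(\delta^{0.55})$. On $\cE_0$ we have $1+\Delta_i=(1+\mu_iz_i)/\mu_i\ge1/(2\gamma)$, and
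\begin{equation}\label{eq:plain}
\sum_i\ln(1+\Delta_i)\ge\sum_i(\mu_i-1-\ln\mu_i)+h-O(\delta^{1.9}).
\end{equation}

\begin{lemma}\label{lem:tr}
Let $Y$ be the change of $\slack_i/\sigma_i$ in part 3 of a transfer. Then $\E Y=f^2Q_i(\lambda)/24$, where $Q_i$ is $Q$ with $\omega_i(u)$ in place of $\omega(u)$. Moreover, $\E|Y-\E Y|=O(\nu)$.
\end{lemma}
\begin{proof}
A wedge applies with probability $\frac12f^2\rho(p)\rho(p')e^{-f\rho(D)}$, which gives the mean.

Write $x_{p'}-x_p=(x_{p'}-x_u)-(x_p-x_u)$. Then $Y=\sum\omega_i(u)(x_p-x_u)I_{p,u}$, summed over cut pairs $(p,u)$ in $U_Z$. Here $I_{p,u}\in[-1,1]$ is the signed fraction of $w_i(u)$ that the transfer gives to $p$. It is zero unless $\Pi$ has a point at $p$. Call a cut pair {\em light} if $|e|\le\nu$ at both ends. The other pairs contribute at most $\sum f\rho(p)\omega(u)=O(\Psi/\nu)=O(\nu)$ in $L^1$. It remains to show that the sum over light pairs has variance $O(\nu^2)$.

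Let $\bar e=|e|\cdot\one[|e|\le\nu]$. Let $\Gamma(u)$ be the union of $N(u)$ and the sets $N(p')$, over all points $p'$ of $\Pi$ in $N(u)\cap U_Z$. Adding a point at $c$ changes the light sum by at most $2\bar e(c)+2Y_c$, where
\[
Y_c=\sum_{p\in\Pi}\ \sum_{u:(p,u)\text{ light}}\omega(u)\,\one[c\in\Gamma(u)].
\]
We have $\sum_cf\rho(c)\bar e(c)^2=O(\Psi)$. By the Poincar\'e inequality, it suffices to bound the expectation of
\[
\sum_cf\rho(c)Y_c^2=\sum_{p,\tilde p\in\Pi}\ \sum_{(p,u),(\tilde p,\tilde u)\text{ light}}\omega(u)\omega(\tilde u)\,f\rho\big(\Gamma(u)\cap\Gamma(\tilde u)\big).
\]
Apply the Mecke equation. Since $f\rho(N(v))\le1$ on $U_Z$, we have $\E f\rho(\Gamma(u))=O(1)$, even after $p$ and $\tilde p$ are added to $\Pi$. So the terms in which $p$ and $\tilde p$ are the same point contribute $O(\sum_p\theta\omega(p)\bar e(p)^2)=O(\Psi)$.

For distinct points, let $\pi(a,b)$ be the sum of $\prod_{j=1}^k\theta\omega(v_j)$ over all walks $a\sim v_1\sim\dots\sim v_k\sim b$ with $0\le k\le3$. We claim that, with $p$ and $\tilde p$ added,
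\[
\E f\rho\big(\Gamma(u)\cap\Gamma(\tilde u)\big)=O(1)\sum_{a\in\{p,u\},\ b\in\{\tilde p,\tilde u\}}\pi(a,b).
\]
If some such $a\sim b$, then $\pi(a,b)\ge1$ and the claim holds. Otherwise, a vertex $c$ of the intersection is joined to each of the two pairs either directly or through one original point of $\Pi$ in $U_Z$. If no point is used twice, we get a walk with at most three interior vertices, each with weight $f\rho=O(\theta\omega)$. If one point $p'$ is used twice, we get the walk $u\sim p'\sim\tilde u$, and the sum over $c\in N(p')$ contributes a factor at most $1$. This proves the claim.

Now sum over the end of each light pair other than $a$ or $b$. Since $\pi$ is symmetric, the total is at most a constant times
\[
\sum_{a,b}\theta\omega(a)\,\theta\omega(b)\,\pi(a,b)\,\bar e(a)\bar e(b)\le\sum_{a,b}\theta\omega(a)\,\theta\omega(b)\,\pi(a,b)\,\bar e(a)^2\le\Psi.\qedhere
\]
\end{proof}

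\subsection{Gaining Slack}\label{sec:gain}
Put $s_i=\slack'_i/\sigma_i$. Without a transfer, $s_i\ge1+\Delta_i$. For $Z\ge1/\delta$, an outcome of parts 1--3 of a step is a {\em $Z$-gain} if
\[
s_i\ge\frac1{2\gamma}\ \text{ for all $i$},\qquad\sum_i\ln s_i\ge\delta^{1.6}\ln Z,\qquad|\alpha_{ij}|\le Z^2\ \text{ for all $i,j$}.
\]

\begin{lemma}\label{lem:gain}
If $X$ is unbalanced or rich, then for some $Z\ge1/\delta$ a $Z$-gain has probability at least $Z^{-1.5K}$.
\end{lemma}

If $X$ is unbalanced, the first sum on the right of~\eqref{eq:plain} is $\Omega(\delta^{0.2})$, while $|h|=O(\delta^{0.95})$ on $\cE_0$. So a $(1/\delta)$-gain has probability $\Omega(1)$.

The next two claims treat balanced rich states. They use two elementary estimates. First, concavity gives $\sum_i\ln b_i\ge-f\sum_i\ln\mu_i\ge0$, and balance gives $1/b_i=\mu_i+O(\delta^{0.1})$. Suppose that $s\ge b+\hat z+\hat y$, where $\|\hat z\|_\infty\le0.1$, $\hat y\ge0$ and $\sum_i\hat y_i\ge G/2$. Then $s_i\ge1/2$ and
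\begin{equation}\label{eq:log}
\sum_i\ln s_i\ge\ln(1+G/4)+\mu\cdot\hat z-O\big(\delta^{0.1}\|\hat z\|_\infty+\|\hat z\|_\infty^2\big).
\end{equation}
Second, if $V\ge1$ and $G\ge\nu V^{0.005}$, then
\begin{equation}\label{eq:enough}
\ln(1+G/4)\ge\tfrac\nu4\ln(1+V^{0.005})\ge2\delta^{1.6}\ln(V/\delta).
\end{equation}
So $\sum_i\ln s_i$ is large enough for a $(V/\delta)$-gain whenever the last two terms of~\eqref{eq:log} are $o(\min\{G,1\})$. Here $o(\cdot)$ refers to $\delta\to0$, uniformly in $V$.

\begin{claim}
Lemma~\ref{lem:gain} holds if $X$ is balanced and $\Psi^\slow\ge\delta^{0.01}\nu^2$.
\end{claim}
\begin{proof}
{\em Case 1: at least half of $\Psi^\slow$ comes from vertices with $e^\slow\le\delta^{-0.01}\nu$.} At these vertices $H\ge\delta^{0.01}H_+$, so
\[
\sum_{v\text{ slow}}\theta\omega(v)H(e^\slow(v))\ge\delta^{0.02}\nu^2/2.
\]
Take a plain run with $f=1$. We show that $\E|h|\ge\delta^{0.03}\nu$. We may assume $\E|h|\le\nu/10$, which gives $\Pr[|h_t|\le\nu]\ge0.9$ for all $t$.

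By time $t\le1/(100R)$, each slow vertex has been assigned with probability at most $0.02$. Fix a slow $v$. By Markov's inequality, with probability at least $0.8$ we have $|h_t|\le\nu$, $v\in U_t$, and at least half of $|e^\slow(v)|$ remains. A pick at $v$ then moves $h_t$ by at least $|e^\slow(v)|/4$. The convex function $\phi(t)=\sqrt{\nu^2+t^2}-\nu$ satisfies $\phi(t+j)-\phi(t)-j\phi'(t)=\Omega(H(j)/\nu)$ for $|t|\le\nu$. Integrating the drift of $\phi(h_t)$ gives
\[
\E|h|\ge\E\phi(h)=\Omega(\delta^{0.02}\nu/R)\ge\delta^{0.03}\nu.
\]
Since $\E h=0$ and $\E(h^+)^2=O(\nu^2)$, Paley--Zygmund gives $\Pr[h\ge\delta^{1.53}/4]=\Omega(\delta^{0.06})$. Intersecting with $\cE_0$ and using~\eqref{eq:plain}, we get a $(1/\delta)$-gain with probability $\Omega(\delta^{0.06})$.

{\em Case 2: otherwise.} Group the remaining vertices dyadically. There is $V\ge\delta^{-0.01}$ such that the set $L$ of slow vertices with $V\nu<e^\slow\le2V\nu$ has $\theta\omega(L)=\Omega(\delta^{0.01}V^{-3})$. Note that $L\subseteq T$. Take a plain run with $f=\Theta(\delta^{0.3})$.

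For $v\in L$, let $\cE_v$ be the event that $\|z\|_\infty=O(\nu)$, all $|\alpha_{ij}|\le1$, $v\in U_f$, and at least half of $e^\slow(v)$ remains in $U_f$. A slow vertex is assigned with probability at most $2fR=o(1)$. So Lemma~\ref{lem:run} and~\eqref{eq:audit} with $Z=1/\delta$ give $\Pr[\cE_v]\ge0.8$, for a suitable implied constant.

Take an outcome in $\cE_v$ and insert a point at $v$, at any time. No vertex of $N(v)$ was picked, so $v$ is now picked and all other picks are unchanged. The only effect is that some vertices now go to $v$. Since $v\in T$, this adds a vector $\hat y\ge0$ to $\Delta$, with $\sum_i\hat y_i\ge V\nu/2$. It changes $\alpha_{ij}$ by at most $2\sum_{u\in N(v)}\theta\omega(u)|e(u)|\le2(R\nu+\Psi/\nu)\le1$. By~\eqref{eq:log} and~\eqref{eq:enough} with $G=V\nu$, the new outcome is a $Z$-gain for $Z=V/\delta$.

Choose a window $L\times[0,t_0]$ of total intensity $\eta=\min\{0.1,f\rho(L)\}$. Consider the event that the window contains exactly one point, at some $v$, and that deleting it leaves an outcome in $\cE_v$. By the Mecke equation, this has probability at least $(0.8-0.1)\eta$. Including the guess of $f$, a $Z$-gain has probability at least $Z^{-3}$.
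\end{proof}

\begin{claim}
Lemma~\ref{lem:gain} holds if $X$ is balanced and $\Phi^\slow(X^-)\ge\delta^{1.002}$.
\end{claim}
\begin{proof}
There is a power of two $V\ge1$ such that the test $g$ drawn in the step satisfies
\[
\Pr\big[|\tv{g^\slow}|\ge v_0\big]\ge V^{-K-1}/4,\qquad\text{where }v_0=V\delta^{1.002}/2.
\]
Otherwise, summing over dyadic ranges would give $\Phi^\slow(X^-)<\delta^{1.002}$. Put $Z=V/\delta$.

Call an audit {\em large} if its absolute value exceeds $V\delta Z^{0.001}$. By Lemma~\ref{lem:fore}(i), some audit is large with probability $O(V^{-K}Z^{-0.001K})$. Call a guess in part 1 {\em cheap} if it has probability at least $Z^{-c_1}$. All guesses used below are cheap, by~\eqref{eq:guess}. Call $g$ {\em bad} if, given $g$ and some cheap guess, a large audit has probability more than $\delta$. Then
\[
\Pr[g\text{ is bad}]=O\big(V^{-K}Z^{c_1+1-0.001K}\big)\le V^{-K-1}/8.
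\]
So with probability at least $V^{-K-1}/8$, the test $g$ is not bad and $|\tv{g^\slow}|\ge v_0$. Fix such a $g$, and fix the sign that makes this value positive. It suffices to find a cheap guess that yields a $Z$-gain with probability at least $1/2$.

For each $\lambda\in L_Z$, the tests $g^0,\dots,g^\gamma$ are audits of a cheap transfer, and they do not depend on the run. So none of them is large. Since $V\delta Z^{0.001}\le2v_0Z^{0.003}$, Lemma~\ref{lem:dec} gives
\begin{equation}\label{eq:split}
\|y(\lambda)\|_\infty\le4v_0Z^{0.013},\qquad\lambda\cdot y(\lambda)+\frac{4\gamma}\kappa Q(\lambda)\ge(1-o(1))v_0\qquad\text{for all }\lambda\in L_Z.
\end{equation}

{\em Case 1: $4\gamma Q(\lambda)/\kappa\ge v_0/2$ for some $\lambda$.} Use a transfer with this $\lambda$, a color $i$ with $Q_i(\lambda)\ge Q(\lambda)/\gamma$, and $f\in[Z^{-0.06},2Z^{-0.06}]$. Put
\[
G=f^2V\delta Z^{-0.013}\ge\delta^{1.133}V^{0.867}.
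\]
Lemma~\ref{lem:tr} gives $\E Y=\Omega(f^2\kappa v_0)\ge G$. By Lemmas~\ref{lem:run} and~\ref{lem:tr} and~\eqref{eq:audit}, with probability at least $1/2$,
\[
Y\ge G/2,\qquad|h|=O(\nu),\qquad\|z\|_\infty=O(\nu+f^2\delta Z^{0.001}),\qquad|\alpha_{ij}|\le Z^2.
\]
Apply~\eqref{eq:log} with $\hat z=z$. Its last two terms are $O(\nu+f^2\delta^{1.1}Z^{0.001})=o(\min\{G,1\})$. So we have a $Z$-gain.

{\em Case 2: otherwise.} Now $\lambda\cdot y(\lambda)\ge v_0/3$ on $L_Z$. Let $\Sigma=\{\xi:\xi_i\ge\kappa,\ \sum_i\xi_i=\gamma\}$. Rounding $\xi\in\Sigma$ up to $\lambda\in L_Z$ and using~\eqref{eq:split} gives $\xi\cdot y(\lambda)\ge v_0/4$. By the minimax theorem, a single convex combination $y^*$ of the vectors $y(\lambda)$ has
\[
\xi\cdot y^*\ge v_0/4\qquad\text{for all }\xi\in\Sigma.
\]
By Carath\'eodory's theorem, $\gamma+1$ of these vectors suffice. Let $M=\max_iy_i^*$. Then $M\ge v_0/(4\gamma)$, and taking $\xi$ to be a vertex of $\Sigma$ shows that $y_i^*\ge-\gamma\kappa M$ for every $i$. Choose
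\[
f=\Theta(\delta^{0.1}V^{-0.6}),\qquad G=\min\{\delta^{1.12}V^{0.3},Z^{0.005}\},\qquad t=\frac G{fM}.
\]
Then $t=O(\delta^{0.018}V^{-0.1})\le\kappa/(4R)$. Use the tilt whose coefficients are $t$ times those of $y^*$, rounded down to multiples of $Z^{-4}$. By~\eqref{eq:split}, its vector $fy$ is within $\delta^2$ of $Gy^*/M$ in each coordinate. So one coordinate of $fy$ is at least $G/2$, and all are at least $-\gamma\kappa G-\delta^2$.

Since $g$ is not bad, Lemma~\ref{lem:run} shows that with probability at least $1/2$,
\[
\|z\|_\infty=O(\nu+f^2V\delta Z^{0.001})=O(\delta^{1.199}),\qquad|\alpha_{ij}|\le Z^2.
\]
Let $\hat y=(fy)^+$ and $\hat z=z+fy-\hat y$. We have $G\ge\delta^{1.12}$ and $\kappa G\le Z^{-0.005}\min\{G,1\}$, so $\|\hat z\|_\infty=o(\min\{G,1\})$. By~\eqref{eq:log} and~\eqref{eq:enough}, we have a $Z$-gain.
\end{proof}

\subsection{The Potential Argument}\label{sec:prog}
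Define $\Lambda(X)=\sum_i\ln\sigma_i+\delta^{1.7}\ln\theta$.

\begin{lemma}\label{lem:prog}
If $X$ is calm or rich, there is $Z\ge1/\delta$ such that, with probability at least $Z^{-3K}$, the outcome is moderate, $X'$ is calm or rich, and $\Lambda(X')\ge\Lambda(X)+\delta^{1.8}\ln Z$.
\end{lemma}
\begin{proof}
Suppose first that $X$ is unbalanced or rich, and take $Z$ from Lemma~\ref{lem:gain}. After a $Z$-gain, consider the following update. Let $\sigma'_i$ be the largest available value not exceeding $\sigma_i\min\{s_i,Z\}$. Let $\theta'/\theta\in[Z^{-2}/2,Z^{-2}]$. Choose $a_{ij}$ so that $\tilde A'$ is as accurate as soundness requires. All these integers lie in $[-Z^6,Z^6]$. So a $Z$-gain followed by this update has probability at least $Z^{-2K}$, and it is a moderate outcome.

By Lemma~\ref{lem:fore}(ii) and Markov's inequality, on at least half of this event we have $\Phi(X')=O(Z^{-2}\delta)$ and $\Psi(X')=O(Z^{-2}\nu^2)$. Thus $X'$ is calm. Capping $s_i$ at $Z$ preserves the bound $\sum_i\ln s_i\ge\delta^{1.6}\ln Z$, because every $s_i\ge1/(2\gamma)$. So $\Lambda$ increases by at least
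\[
\delta^{1.6}\ln Z-\gamma\delta^3-\delta^{1.7}\ln(2Z^2)\ge\delta^{1.8}\ln Z.
\]

Now suppose that $X$ is calm and balanced, and put $Z=1/\delta$. Take a plain run with $f=1$. The variable $(h+\delta^{1.75})^+$ has mean at least $\delta^{1.75}$ and second moment $O(\nu^2)$. So $h\ge-\delta^{1.75}$ with probability $\Omega(\delta^{0.5})$, and this remains true after intersecting with $\cE_0$.

Update by rounding $\sigma_i(1+\Delta_i)$ down, setting $\theta'=2\theta$ and $r'=r-1$, and making $\tilde A'$ accurate. By~\eqref{eq:guess}, these outcomes form an event $\cE$ of probability at least $\delta^{c_1+1}$. They are full, and by~\eqref{eq:plain} they increase $\Lambda$ by at least $\delta^{1.7}\ln2-2\delta^{1.75}\ge\delta^{1.8}\ln Z$.

Reversing the final coin replaces $X'$ by $(X')^-$ and preserves probabilities. So Lemma~\ref{lem:fore}(ii)--(iv) and Markov's inequality show that, on at least half of $\cE$,
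\begin{align*}
\Phi(X')&=O(\delta^{1.001-(c_1+1)/K})\le\delta,&\Psi(X')&=O(\delta^{0.001}\nu^2)\le\nu^2,\\
\Phi^\fast((X')^-)&\le\delta^2,&\Psi(X')&\le10R^4\Psi^\slow(X')+\delta\nu^2.
\end{align*}
The first line makes $X'$ sound. If $X'$ is rich, it is a required outcome. If not, the second line gives $\Phi((X')^-)\le\delta^{1.002}+\delta^2$ and $\Psi(X')\le11\delta^{0.006}\nu^2$. Then $(X')^-$ is calm, so the outcome with the coin reversed is a required one. The total probability is at least $\delta^{c_1+1}/2\ge Z^{-3K}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:graph}}]
Initially $\slack=\sigma$, $\omega(U)\le2W$ and $\theta=\delta^4(2W)^{-3}$. Hence $\theta|A_{ij}|\le\delta^4\sigma_i\sigma_j$, $\Phi\le\delta^8$ and $\Psi\le5\delta^4$. So the initial state is calm. Apply Lemma~\ref{lem:prog} repeatedly, for as long as $U$ contains a cut pair.

In a sound state $\sigma_i\le\slack_i\le W$, so $\omega\ge1/W$. If there is a cut pair, then $\nu^2\ge\Psi\ge\theta\nu^2/W^3$, and so $\theta\le W^3$. Thus every state in our sequence has $\theta\le2W^3$, and $\Lambda$ stays below a value $\Lambda_{\max}$ that exceeds its initial value by $O(\ln W)$.

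Each application raises $\Lambda$ by at least $\delta^{1.8}$. So there are fewer than $\delta^{-2}\ln W$ of them, and the level stays positive. By backward induction, from a state $X$ of the sequence we reach a sound state without cut pairs with probability at least
\[
\exp\big(-3K\delta^{-1.8}(\Lambda_{\max}-\Lambda(X))\big).
\]
For the initial state this is at least $W^{-c}$, with $c$ depending only on $\gamma$.

Once $U$ has no cut pair, no later pick or transfer changes the slack. At the end $U=\emptyset$, and therefore $\frac12+\val_i(\reps\cap T)-w_i(T)=\slack_i>0$ for all $i$.
\end{proof}

\section{Applications and Extensions}
To apply Theorem~\ref{thm:main}, we need a solver for colorful $\cF$-PCM. The solvers used in~\cite{CN19} extend to $\gamma$ values. Both classes below contain the $k$-supplier problem, so their factor is optimal unless NP${}\subseteq{}$BPP.

\medskip\noindent{\bf Knapsack Constraints.}
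Suppose $\cF$ is given by constantly many knapsack constraints, all but one with unary costs. Process the parts of $\cP$ in turn. For each vector of accumulated values and unary costs, store the least possible cost in the remaining constraint. This dynamic program has polynomial size.

\begin{theorem}\label{thm:knap}
For fixed $\gamma$, colorful supplier under constantly many knapsack constraints, all but one with unary costs, has a randomized polynomial time $3$-approximation.
\end{theorem}

\noindent{\bf Matroid Constraints.}
Given two matroids represented over the same field, unary weights and a target, one can find a common independent set of exactly the target weight, if there is one, in randomized polynomial time~\cite{CGM92}. Apply this to a linear matroid and the partition matroid of $\cP$. Encode the $\gamma$ values, and any constant number of unary costs, as the digits of one weight, in a base larger than each of their totals. This weight is polynomially bounded. Trying every acceptable vector of totals solves colorful $\cF$-PCM.

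\begin{theorem}\label{thm:mat}
For fixed $\gamma$, colorful supplier under an explicitly represented linear matroid has a randomized polynomial time $3$-approximation. This remains true with constantly many additional unary knapsack constraints.
\end{theorem}

\subsection{Handling Approximation}
Weights given in binary can be handled with a small loss of coverage.

\begin{theorem}
Fix $\gamma$, and suppose colorful $\cF$-PCM is solvable in randomized polynomial time. For binary weights and $\eps\in(0,1)$, one can find $S\in\cF$ that serves weight at least $(1-\eps)m_i$ of each color $i$ within three times the optimal radius. The algorithm is randomized, and its time is polynomial in the input size and $1/\eps$.
\end{theorem}
\begin{proof}
Ignore colors with $m_i\le0$, and let $n=|C|$. Replace $w_i(u)$ by $\lfloor n\min\{w_i(u),m_i\}/(\eps m_i)\rfloor$, and replace $m_i$ by $\lceil n/\eps\rceil-n$. A set of customers meeting the old requirements meets the new ones. A set meeting the new ones has old weight at least $(1-\eps)m_i$ in each color. Now apply Theorem~\ref{thm:main}.
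\end{proof}

\begin{thebibliography}{KMNY91}
\bibitem[AAKZ22]{AAKZ22} G.~Anegg, H.~Angelidakis, A.~Kurpisz, and R.~Zenklusen. A technique for obtaining true approximations for $k$-center with covering constraints. {\em Math. Program.}, 2022. arXiv:2007.03946.
\bibitem[ACN08]{ACN08} N.~Ailon, M.~Charikar, and A.~Newman. Aggregating inconsistent information: ranking and clustering. {\em J. ACM}, 55(5), 2008.
\bibitem[AVZ22]{AVZ22} G.~Anegg, L.~Vargas Koch, and R.~Zenklusen. Techniques for generalized colorful $k$-center problems. In {\em ESA}, 2022. arXiv:2207.02609.
\bibitem[BIPV19]{BIPV19} S.~Bandyapadhyay, T.~Inamdar, S.~Pai, and K.~Varadarajan. A constant approximation for colorful $k$-center. In {\em ESA}, 2019. arXiv:1907.08906.
\bibitem[CGM92]{CGM92} P.~M. Camerini, G.~Galbiati, and F.~Maffioli. Random pseudo-polynomial algorithms for exact matroid problems. {\em J. Algorithms}, 13(2):258--273, 1992.
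\bibitem[CKMN01]{CKMN01} M.~Charikar, S.~Khuller, D.~M. Mount, and G.~Narasimhan. Algorithms for facility location problems with outliers. In {\em SODA}, pages 642--651, 2001.
\bibitem[CN19]{CN19} D.~Chakrabarty and M.~Negahbani. Generalized center problems with outliers. {\em ACM Trans. Algorithms}, 15(3), 2019. arXiv:1805.02217.
\bibitem[HS86]{HS86} D.~S. Hochbaum and D.~B. Shmoys. A unified approach to approximation algorithms for bottleneck problems. {\em J. ACM}, 33(3):533--550, 1986.
\bibitem[JSS22]{JSS22} X.~Jia, K.~Sheth, and O.~Svensson. Fair colorful $k$-center clustering. {\em Math. Program.}, 2022. arXiv:2007.04059.
\bibitem[KMNY91]{KMNY91} M.~Kojima, N.~Megiddo, T.~Noma, and A.~Yoshise. {\em A Unified Approach to Interior Point Algorithms for Linear Complementarity Problems}. Springer, 1991.
\bibitem[LP17]{LP17} G.~Last and M.~Penrose. {\em Lectures on the Poisson Process}. Cambridge University Press, 2017.
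\end{thebibliography}
\end{document}
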